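\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Deep Inelastic Structure Functions in Light-Front QCD:
Factorization beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harindranath, Kundu and Zhang argued in light-front perturbation theory that
the scaling violations of a hadron can be calculated on dressed partons. In this
work we prove such a factorization without expanding in the coupling and without
truncating Fock space. We use the canonical light-front QCD Hamiltonian at a fixed
longitudinal resolution $K$, with a transverse cutoff $\Lambda$ and a soft scale
$M$. The coupling obeys $g^2\ln(\Lambda/M)\le t_0$, where $t_0>0$ depends on $K$,
so that leading logarithms of all orders contribute. We construct dressed quarks
and gluons as exact eigenstates and show that their perturbation series converge.
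We then show that every moment of $F_2$, for any bound state with mass of order
$M$, is a sum of dressed parton moments with universal weights, up to an error
$O((M/Q)^{2-\epsilon})$. The estimate is uniform in $\Lambda$ and allows an
arbitrary additional interaction of strength $M^2$. To the same accuracy, parton
distributions at finite transverse resolution obey a closed, target-independent
evolution equation. Its kernel is a convergent series that begins with the
Altarelli-Parisi kernel. The limit $K\to\infty$ is not taken.
\end{abstract}
\maketitle

\section{Introduction}

Predictions for deep inelastic scattering (DIS) rest on factorization: a hadron
responds to a hard photon as a collection of partons would, up to inverse powers
of the photon momentum $Q$. The hadron is a bound state, and the neglected terms
are smaller than any power of the coupling. The arguments for factorization,
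however, proceed order by order in the coupling. In a Hamiltonian formulation the
hadron is an eigenvector, and one can ask whether factorization is true of that
eigenvector.

Harindranath, Kundu and Zhang (HKZ) set up such a formulation on the light front
\cite{HKZ,HKZ1}. They divided the interaction into soft, hard and mixed parts and
retained the transitions that involve the struck parton. They concluded that, to
all orders, the hard coefficient is the structure function of a dressed parton,
and they calculated it to order $\alpha_s$. The neglect of spectator transitions
and interference terms was examined at the same order, for a meson with no Fock
states beyond $q\bar qg$.

Much more is known within perturbation theory. The all-order diagrammatic
arguments are reviewed in Refs.~\cite{CSS,SY}. Fr\"ob and Holland have proved the
operator product expansion in Yang-Mills theory to all orders \cite{FH}. Lappi,
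Paatelainen and Sepp\"al\"a have carried the light-front dressed quark calculation
to two loops \cite{LPS}, and the nonsinglet splitting functions are known to four
loops \cite{GMSY}. These are statements about the coefficients of a formal series.
We know of no bound on the error of factorization for the exact bound states of a
light-front QCD Hamiltonian in $3+1$ dimensions.

In this work we prove such a bound in discretized light-cone quantization
\cite{PB}, with continuous transverse momenta. All spectator, interference and
higher Fock state effects are included. We treat the physical moments of $F_2$ as
well as parton distributions. We also prove that the dressed parton series converge.

Our method is a transverse renormalization group of the kind introduced by Wilson
\cite{W70} and developed on the light front in Refs.~\cite{GW,Perry}. We split the
propagator as Polchinski did \cite{Pol}, and iterate in a Banach space as in the
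Feshbach method of Bach, Fr\"ohlich and Sigal \cite{BFS}. Kernels sorted by
connectedness, and states of widely separated clusters, come from many-body
spectral theory \cite{WH}. What we add is a way to control the spectators. We do
not follow their effect on the relevant couplings through the iteration. We fix it
at each scale by testing against widely separated dressed partons.

The result concerns a regulated theory. The constants depend on $K$, and $t_0$ is
small. We take neither $K\to\infty$ nor $\Lambda\to\infty$ at fixed $g$, so this is
not a proof of factorization in continuum QCD.

The paper is arranged as follows. Section II defines the Hamiltonian and states the
results. Section III collects the tools. The dressed partons are constructed in
Sec.~IV, and the hard probes are analyzed in Sec.~V. Factorization and scale
evolution for a hadron are derived in Sec.~VI. We conclude in Sec.~VII.

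\section{Factorization: A Nonperturbative Analysis}

In this section we define the Hamiltonian and the observables, and state what will
be proved.

\subsection{Hamiltonian}

We use a periodic box in $x^-$ and drop the zero modes. A parton has longitudinal
momentum $n=1,2,\ldots$ in box units and transverse momentum $k\in\mathbb R^2$. The
label $\alpha$ stands for $n$, species, helicity and color. Latin labels $a,b$ omit
the color. We work at total longitudinal momentum $K$ and zero total transverse
momentum. There are then at most $K$ partons, and we keep all Fock states. The
invariant mass squared is $KH$, where
\begin{equation}
H=H_0+V,\qquad H_0=\sum_i\frac{k_i^2}{n_i},\qquad
V=gV_3+g^2V_4+\sum_\alpha\sigma_\alpha N_\alpha .
\end{equation}
Here $N_\alpha$ is a number operator, and $\sigma_\alpha$ contains the kinetic mass
and its counterterm. The operators $V_3$ and $V_4$ are the normal-ordered three- and
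four-parton vertices of the canonical Hamiltonian in the gauge $A^+=0$
\cite{HKZ,ZH}. Instantaneous exchanges are included, except those with $n=0$.

Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,\frac12]$ and $0$ on
$[1,\infty)$. Each vertex is multiplied by
$\chi(E_{\rm in}/\Lambda^2)\chi(E_{\rm out}/\Lambda^2)$, where
$E_{\rm in,out}=\sum k^2/n-(\sum k)^2/\sum n$ is summed over the legs that enter or
leave it. Thus $V$ is bounded, and no vertex depends on spectators. We use three
properties of the vertices.
\begin{enumerate}
\item[(i)] They conserve momentum, have both incoming and outgoing legs, and depend
only on relative transverse momenta.
\item[(ii)] Apart from the cutoff, $V_3$ is homogeneous and linear in the transverse
momenta and the quark masses $m$, and $V_4$ is independent of both.
\item[(iii)] They are invariant under color rotations, flavor phases, and rotations
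and reflections of the transverse plane.
\end{enumerate}

Let $M$ be a soft scale, not smaller than any quark mass. We shall choose the
$\sigma_\alpha$ so that every dressed parton has mass $M$. This is our infrared
regulator; massive constituents are used similarly in Ref.~\cite{W94}. A
\emph{hadron} is any normalized vector $\Psi$ with
\begin{equation}
(H+W)\Psi=E\Psi,\qquad W=W^\dagger,\qquad \|W\|\le BM^2,\quad |E|\le BM^2 ,
\label{hadron}
\end{equation}
where $B$ is a fixed number. The operator $W$ is otherwise arbitrary. It may
vanish, shift the kinetic masses, or bind the partons strongly at distances $1/M$.

\subsection{Observables}

The bare parton distribution is $q_a=\langle\Psi|N_a|\Psi\rangle$. For a photon
with $q^+=0$ and $|q^\perp|=Q$, the plus component of the current is
$J=\sum_ie_i\exp(iq^\perp\cdot y_i)$. Here $e_i$ is the charge of parton $i$, and
$y_i$ is its transverse position relative to the center of momentum. The Bjorken
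variable of the final state is the operator $Q^2/[Q^2+K(H+W-E)]$. Its spectral
measure in the vector $J\Psi$ is $F_2(x,Q^2)\,dx/x$. We always average over the
direction of $q^\perp$. The moments ${\cal M}_s=\int dx\,x^{s-2}F_2$ are generated
by the Compton amplitude
\begin{equation}
{\cal T}(\omega)=\sum_{s\ge2}\omega^{s-2}{\cal M}_s
=\langle\Psi|J^\dagger\frac{Q^2}{(1-\omega)Q^2+K(H+W-E)}J|\Psi\rangle .
\label{compton}
\end{equation}

We also need distributions at a resolution $\mu<\Lambda$, in the spirit of Kogut
and Susskind \cite{KS}. Fix a radial function $0\le h\le1$ with $h(0)=1$, whose
Fourier transform is smooth and supported in the unit disc. Link each pair of
partons independently with probability $h(\mu(y_i-y_l))$, and call the connected
groups clusters. Let $w$, with $|w|\le1$, be a function of the longitudinal momenta,
species and helicities in a cluster. We denote by $N_w(\mu)$ the mean of
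$\sum_{\rm clusters}w$. It is a multiplication operator in position space.
Helicity-dependent weights give polarized distributions.

The unpolarized distribution $q_a(\mu)$ is the expectation value of the operator
$N_a(\mu)$ that counts clusters of a given total $n$ and a given species. A cluster
counts as a quark or antiquark if it has the net flavor of one, and as a gluon
otherwise.

\subsection{Results}

Fix $K$, $B$, $\chi$, $h$, the charges, the numbers of colors and flavors, and
$0<\epsilon<1$. There are constants $t_0>0$ and $C_*$, depending only on these data,
such that the following statements hold for
\begin{equation}
\Lambda\ge C_*M,\qquad |g|^2\ln(\Lambda/M)\le t_0,\qquad
C_*M\le Q,\mu\le\Lambda/C_* .
\label{range}
\end{equation}
The constants implied by $O(\cdot)$ depend only on the same data.

\textbf{(A) Dressed partons.} The $\sigma_\alpha$ can be chosen so that, in each
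sector $n\le K$, $H$ has eigenvectors $\Psi_\alpha$ with eigenvalue $M^2/n$ whose
one-parton component is the bare state $\alpha$. Both $\sigma_\alpha$ and
$\Psi_\alpha$ are analytic in $g$ in the complex disc (\ref{range}), and
$\|\Psi_\alpha-\alpha\|^2=O(|g|^2\ln(\Lambda/M))$.

Let ${\cal P}_{ab}$, ${\cal P}_{wb}(\mu)$ and ${\cal P}_{ab}(\mu)$ be the expectation
values of $N_a$, $N_w(\mu)$ and $N_a(\mu)$ in the normalized dressed parton $b$. Let
${\cal T}_b$ and ${\cal M}^b_s$ be its Compton amplitude and moments, defined by
Eq.~(\ref{compton}) in the sector $n_b$ with $W=0$. Put $x_b=n_b/K$.

\textbf{(B) Factorization.} Let $g$ be real. The matrix ${\cal P}_{ab}$ is
invertible. For any hadron, define weights $f_b$ by $q_a=\sum_b{\cal P}_{ab}f_b$.
Then, for all $s\ge2$ and all $w$,
\begin{align}
{\cal M}_s(Q^2)&=\sum_b x_b^{s-1}{\cal M}^b_s(Q^2)\,f_b
+O\big(2^s(M/Q)^{2-\epsilon}\big),\label{factF}\\
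\langle\Psi|N_w(\mu)|\Psi\rangle&=\sum_b{\cal P}_{wb}(\mu)\,f_b
+O\big((M/\mu)^{2-\epsilon}\big).\label{factq}
\end{align}

\textbf{(C) Evolution.} The unpolarized distributions of any hadron obey
\begin{equation}
\mu^2\frac{d\,q_a(\mu)}{d\mu^2}=\sum_b{\cal K}_{ab}(\mu)\,q_b(\mu)
+O\big((M/\mu)^{2-\epsilon}\big).
\label{evol}
\end{equation}
The kernel is independent of $\Psi$ and $W$, conserves momentum exactly, and is a
convergent series in $g^2$. As $M/\mu$ and $\mu/\Lambda$ tend to zero, its first term
tends to the discretized Altarelli-Parisi kernel, Eq.~(\ref{AP}) below.

The hadron enters the leading terms in (B) only through the $f_b$, which are the same
for every $s$, $w$, $Q$ and $\mu$. When $g^2\ln(Q/M)=t$ is held fixed, the error in
Eq.~(\ref{factF}) is of order $e^{-(2-\epsilon)t/g^2}$.

\section{Tools of calculation}

In this section we introduce the kernels, the elimination of hard states, and the
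test states.

We write $c$ for constants that depend only on the fixed data. Constants $C$ may also
depend on a step ratio $\rho$. We first choose $\rho$ small, and then a number $\eta$
small compared with the finitely many $1/C$ that occur. Only $C_*$ and the symbol
$O(\cdot)$ may hide a dependence on $\eta$. Set
\begin{equation}
t_0=\eta^{12},\qquad g_0^2=\frac{t_0}{\ln(\Lambda/M)},\qquad
\gamma=\frac{g_0}{\eta^2},\qquad \lambda_j=\rho^j\Lambda ,
\end{equation}
and let $j_M$ be the last index with $\lambda_j\ge M/\eta$. For $|g|\le g_0$ we have
\begin{equation}
|g|/\gamma\le\eta^2,\qquad \gamma\le\eta^4,\qquad \gamma^2(j_M+1)\le\eta^8 .
\label{small}
\end{equation}

\subsection{Kernels and power counting}

Consider a kernel with $r$ incoming and $r'$ outgoing partons. A \emph{pattern} $\pi$
divides these legs into blocks, each of which has incoming and outgoing legs and
conserves $n$. We work with operators
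\begin{equation}
A=\sum_\pi A_\pi\,\delta_\pi,\qquad
\ell(\pi)=r+r'-2\times(\text{number of blocks}).
\label{kernel}
\end{equation}
The factor $\delta_\pi$ conserves transverse momentum in each block, with the overall
delta function omitted. Different patterns are supported on different subspaces, so
the functions $A_\pi$ are unique. The part with $\ell=0$ multiplies the wave function
by a matrix function of the momenta, and changes neither $r$ nor the $n_i$. The
vertices $V_3$ and $V_4$ have $\ell=1$ and $\ell=2$.

At a scale $\lambda$ we measure momenta in units of $\lambda$ and energies in units of
$\lambda^2$, and restrict the kernel to $H_0\le1$ on both sides. We regard $A_\pi$ as
a function of the momenta, of the vertex masses $|m|\le1$, and of a complex energy
$|z|\le\rho^2/4$. The $\sigma_\alpha$ are held fixed when $m$ varies. The norm is
\begin{equation}
\|A\|_\gamma=\sum_{\pi,\ \rm labels}\gamma^{-\ell(\pi)}\|A_\pi\|_{C^3},
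\end{equation}
and $\|A\|_1\le\|A\|_\gamma$ denotes the same norm with $\gamma=1$. By Schur's test,
the restricted operator has operator norm at most $c\|A\|_1$. Its part with
$\ell\ge1$ has operator norm at most $c\gamma\|A\|_\gamma$.

Passing from $\lambda$ to $\rho\lambda$ acts on a dimensionless operator by
\begin{equation}
({\cal D}A)_\pi(k,m,z)=\rho^{\ell}A_\pi(\rho k,\rho m,\rho^2z),
\end{equation}
and on an energy by $\rho^{-2}{\cal D}$. We therefore give a Taylor monomial the
\emph{degree} $\ell$, plus one for each factor of $k$ or $m$, plus two for each
factor of $z$ or $\bar z$. Let $T_d$ extract the monomials of degree at most $d$.
Taylor's theorem gives, in either norm,
\begin{equation}
\|{\cal D}(1-T_d)A\|\le c\rho^{d+1}\|A\|,\qquad d=0,1,2 .
\label{taylor}
\end{equation}
We call $A$ \emph{even} if it is unchanged by $k\to-k$, $m\to-m$ combined with
conjugation by $(-1)^r$. By (ii), $V$ is even. Since $\ell\equiv r+r'$ modulo 2, an
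even kernel has no monomials of odd degree, and $T_1A=T_0A$.

Now let $S$ be a smooth function of $H_0$ and $z$ that vanishes for $H_0\ge1$. For a
product $ASA'$, draw the graph whose vertices are the blocks of $A$ and $A'$ and whose
edges are the intermediate partons. Its connected components are the blocks of the
product. The delta functions fix the momenta on a spanning forest. The remaining $L$
loop momenta are integrated over a bounded region. Euler's formula gives
$\ell=\ell_A+\ell_{A'}-2L$, so each loop contributes a factor $\gamma^2$ to the norm.
Differentiating under the integral, we obtain in either norm
\begin{equation}
\|ASA'\|\le C\|A\|\,\|A'\| .
\label{prod}
\end{equation}
Suppose that $S$ also vanishes near $H_0=0$. In a term without loops the intermediate
momenta are linear combinations of the external ones, so the term vanishes near zero
external momenta. Hence
\begin{equation}
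\|T_d(ASA')\|_\gamma\le C\gamma^2\|A\|_\gamma\|A'\|_\gamma .
\label{loop}
\end{equation}

Operators such as $J$ shift momenta. For them we allow each block to conserve momentum
only up to a fixed linear combination of shift vectors $q^\perp$. We count these
vectors, with $|q^\perp|\le1$, among the momenta on which $A_\pi$ depends. The proofs
of Eqs.~(\ref{taylor})--(\ref{loop}) are unchanged. They are also unchanged if the
kernel depends on a second energy $z'$.

\subsection{Elimination of hard states}

Let $\chi_j=\chi(H_0/\lambda_j^2)$, and let $\Pi_j$ project on $H_0\le\lambda_j^2$.
Define
\begin{gather}
G_j=\frac{1-\chi_j}{H_0-z},\qquad \Omega_j=(1+G_jV)^{-1},\qquad
\tilde\Omega_j=(1+VG_j)^{-1},\nonumber\\
V_j=V\Omega_j,\qquad \Gamma_j=\Omega_jG_j,\qquad
{\cal O}_j=\tilde\Omega_j{\cal O}\,\Omega_j .
\end{gather}
The operator $\Omega_j$ dresses a state with quanta harder than $\lambda_j$, and
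${\cal O}_j$ is the effective form of an observable ${\cal O}$. For real $g$ and $z$
we have $\tilde\Omega_j=\Omega_j^\dagger$. The definitions give
\begin{align}
\Psi&=\Omega_j\chi_j\Psi+\Gamma_j(H-z)\Psi,\label{id1}\\
(H-z)\Omega_j\phi&=(H_0-z+\chi_jV_j)\phi\label{id2}
\end{align}
for any $\Psi$ and $\phi$ in the domain of $H_0$.

The shell propagator $S_j=G_{j+1}-G_j$ is smooth and is supported in
$\lambda_{j+1}^2/2\le H_0\le\lambda_j^2$. From
$1+G_{j+1}V=(1+S_jV_j)(1+G_jV)$ we find
\begin{align}
V_{j+1}&=V_j(1+S_jV_j)^{-1}=V_j-V_jS_jV_{j+1},\label{recV}\\
{\cal O}_{j+1}&=(1-V_{j+1}S_j)\,{\cal O}_j\,(1-S_jV_{j+1}),\label{recO}\\
\Gamma_{j+1}-\Gamma_j&=\Omega_j(1+S_jV_j)^{-1}S_j\tilde\Omega_j .\label{recG}
\end{align}
Since $S_j=\Pi_jS_j\Pi_j$, the inverse exists as soon as $\Pi_jV_j\Pi_j$ is small.
Equations (\ref{recV}) and (\ref{recO}) close on the restricted kernels and preserve
evenness. We always take the norms of $V_j$ and ${\cal O}_j$ at the scale $\lambda_j$.

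\subsection{Widely separated partons}

Let $\beta=(\alpha_1,\ldots,\alpha_r)$ with $\sum n_i=K$. Suppose that the dressed
partons $\Psi_{\alpha_i}$ exist and that $\|\Psi_{\alpha_i}-\alpha_i\|\le\eta$. Choose
a smooth function $F$ of the relative positions of $r$ points. It is supported in a
small ball on which the points are distinct and which is disjoint from its images
under permutations. Let $|\beta\rangle$ be the normalized state of the bare partons
with wave function proportional to $F(y/\nu)$. Let $\Phi_\beta$ be the state obtained
by replacing each bare parton with the dressed one, centered at the same point.

Now let $\nu\to\infty$ at fixed $\Lambda$. The separations grow and the relative
momenta shrink. The vertices are bounded and of short range, so those that involve two
different dressed partons tend to zero. Therefore
\begin{equation}
(H-z_\beta)\Phi_\beta\to0,\qquad z_\beta=\sum_i\frac{M^2}{n_i},\qquad
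\limsup\|\Phi_\beta-\beta\|\le c\eta .
\label{weyl}
\end{equation}
The $r$-parton component of $\Phi_\beta$ is exactly $|\beta\rangle$. We compare only
configurations $\beta,\beta'$ with the same $n_i$ and the same $F$, and these are
orthonormal. For a kernel (\ref{kernel}), $\langle\beta'|A|\beta\rangle$ tends to the
$\ell=0$ part of $A$ at zero momenta. The parts with $\ell\ge1$ drop out as the
momenta shrink.

\section{Dressed parton states}

In this section we prove (A) by induction on $K$. For $K=1$ we take
$\sigma_\alpha=M^2$. Assume that $\sigma_\alpha$ and $\Psi_\alpha$ have been
constructed for $n<K$, that they are analytic in $g$ and respect the symmetries (iii),
and that
\begin{equation}
\|\Psi_\alpha-\alpha\|\le\eta,\qquad |\sigma_\alpha|\le C\eta^2\Lambda^2 .
\label{ind}
\end{equation}
One-parton states have $H_0=0$ and are annihilated by $G_j$ and $S_j$. The entry of
$V_j$ between two such states thus never feeds back into the recursion. The unknown
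$\sigma_\alpha$ with $n=K$ only adds a constant to this entry. We leave the constant
part of the entry out of the norm until $\sigma_\alpha$ has been fixed.

\subsection{Effective interaction}

We show that $V_j$ exists and that
\begin{equation}
\|V_j\|_\gamma\le\eta,\qquad 0\le j\le j_M .
\label{Vbound}
\end{equation}

For $j=0$ we take the norm over all momenta. Multiplying a kernel by $G_0$ or by a
one-body operator creates no loop. Multiplying it by $V$ creates loops that the vertex
cutoff confines to a region of bounded volume. So Eq.~(\ref{prod}) holds when factors
are attached one at a time. Equations (\ref{small}) and (\ref{ind}) give
$\|V\|_\gamma\le C\eta^2$. The Neumann series converge, and
$\|V_0\|_\gamma\le C\eta^2$.

Suppose that Eq.~(\ref{Vbound}) holds up to $j$. By Eq.~(\ref{prod}), the Neumann
series in Eq.~(\ref{recV}) converges. Split the interaction into relevant, marginal
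and irrelevant parts,
\begin{equation}
R_j=T_0V_j,\qquad X_j=(T_2-T_0)V_j,\qquad Y_j=(1-T_2)V_j .
\end{equation}
Since $V_j$ is even, $X_j$ has degree exactly two and is invariant under
$\rho^{-2}{\cal D}$. Equations (\ref{taylor})--(\ref{loop}) then give
\begin{equation}
\|X_{j+1}-X_j\|_\gamma\le C\gamma^2\eta^2,\qquad
\|Y_{j+1}\|_\gamma\le c\rho\eta+C\eta^2 .
\label{XY}
\end{equation}
Summing the first estimate with Eq.~(\ref{small}), we get
$\|X_{j+1}\|_\gamma\le C\eta^2$.

The relevant part is multiplied by $\rho^{-2}$ at each step, and it depends on the
whole configuration of partons. We bound it from the spectrum. Take $\beta$ with
$r\ge2$ and $z=z_\beta$. Equations (\ref{id1}) and (\ref{weyl}) give
\begin{equation}
(H_0-z_\beta)\Phi_\beta+V_{j+1}\chi_{j+1}\Phi_\beta\to0 .
\end{equation}
Project on $\langle\beta'|$. The first term tends to $-z_\beta\delta_{\beta'\beta}$.
The $\ell=0$ part of $V_{j+1}$ selects the component $|\beta\rangle$ of $\Phi_\beta$
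and is evaluated at zero momenta. There it differs from $R_{j+1}$ by at most
$C\eta M^2$, by Eq.~(\ref{XY}) and evenness. The part with $\ell\ge1$ has operator
norm at most $C\gamma\eta\lambda_{j+1}^2$. Hence, in physical units and on the
configurations with the given $n_i$,
\begin{equation}
\|R_{j+1}-z_\beta\|\le C\big(\eta M^2+\gamma\eta\lambda_{j+1}^2\big).
\label{R}
\end{equation}
In scaled units this implies $\|R_{j+1}\|_\gamma\le C\eta^2$ for $j+1\le j_M$.
Altogether $\|V_{j+1}\|_\gamma\le c\rho\eta+C\eta^2\le\eta$, which proves
Eq.~(\ref{Vbound}).

\subsection{Effective observables}

In scaled units Eq.~(\ref{recO}) reads
${\cal O}_{j+1}={\cal D}{\cal O}_j+\Delta_j$, where
\begin{equation}
\|\Delta_j\|\le C\eta\|{\cal O}_j\|\ \ \text{in either norm},\qquad
\|T_0\Delta_j\|_\gamma\le C\gamma^2\|{\cal O}_j\|_\gamma .
\label{Delta}
\end{equation}
Put $u_j=\|T_0{\cal O}_j\|_\gamma$ and $v_j=\|(1-T_0){\cal O}_j\|_\gamma$. Then
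\begin{equation}
u_{j+1}\le u_j+C\gamma^2(u_j+v_j),\qquad
v_{j+1}\le(c\rho+C\eta)(u_j+v_j)\le\tfrac12(u_j+v_j).
\end{equation}
So $\max(u_j,v_j)$ grows by at most a factor $1+C\gamma^2$ in each step.
Equation (\ref{small}) gives
\begin{equation}
\|{\cal O}_j\|_\gamma\le C\|{\cal O}_i\|_\gamma,\qquad i\le j\le j_M .
\label{Obound}
\end{equation}
For the identity, for $N_a$ and for momentum shifts, the argument used for $V_0$ shows
that $\|{\cal O}_0\|_\gamma\le C$.

Equation (\ref{Obound}) also holds for shifted kernels, and when the left and right
factors are taken at different energies or are adjoints of each other. Applied to
$\Omega_j^\dagger\Omega_j$ and $\tilde\Omega_j\tilde\Omega_j^\dagger$, and combined
with Eq.~(\ref{recG}), it gives the operator bounds
\begin{equation}
\|\Omega_j\Pi_j\|\le C,\qquad \|\Pi_j\tilde\Omega_j\|\le C,\qquad
\|\Gamma_j\|\le C/\lambda_j^2 .
\label{opbound}
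\end{equation}

\subsection{Eigenvalue equation and normalization}

Take $j=j_M$ and $z=M^2/K$. We look for $\Psi_\alpha=\Omega_j(\alpha+\phi)$, where
$\phi$ lies in the range of $\Pi_j$ and has at least two partons. By Eq.~(\ref{id2}),
the multi-parton components of $(H-z)\Psi_\alpha$ vanish if
\begin{equation}
(H_0-z+\chi_jV_j)\phi=-\chi_jV_j\alpha
\label{lfbe}
\end{equation}
holds after projection on multi-parton states.

On those states $z_\beta\ge4M^2/K$, so
$H_0-z+\chi_jz_\beta\ge(H_0+M^2)/c$. By Eq.~(\ref{R}) and evenness, the $\ell=0$ part
of $V_j$ differs from $z_\beta$ pointwise by at most $C\eta(H_0+M^2)$. The part with
$\ell\ge1$ has operator norm at most $C\gamma\eta\lambda_j^2\le C\eta^3M^2$, and it
alone contributes to the right side. A Neumann series therefore solves
Eq.~(\ref{lfbe}), with $\|\phi\|\le C\eta^3$.

The one-parton component of $\Psi_\alpha$ is $\alpha$. Different one-parton states
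with the same $n$ are distinguished by flavor, color or $J_z$. By (iii), the
one-parton component of $(H-z)\Psi_\alpha$ is then a multiple of $\alpha$. It vanishes
if we set
\begin{equation}
\sigma_\alpha=M^2/K-\langle\alpha|gV_3+g^2V_4|\Psi_\alpha\rangle .
\end{equation}
For real $g$ this number is real, as the imaginary part of
$\langle\Psi_\alpha|H-z|\Psi_\alpha\rangle=0$ shows.

It remains to bound the norm. Every correction to the one-parton entry of
$\Omega_j^\dagger\Omega_j$ contains a loop, so that entry differs from $1$ by at most
$C\gamma^2(j_M+1)$. With Eq.~(\ref{opbound}) we obtain
\begin{equation}
\|\Psi_\alpha-\alpha\|^2=\|\Psi_\alpha\|^2-1\le C\eta^8+C\|\phi\|\le\eta^2 .
\end{equation}
Also $|\sigma_\alpha|\le M^2+C|g|\Lambda^2\le C\eta^2\Lambda^2$, which closes the
induction. Equation (\ref{R}) now applies to $r=1$ as well, so Eq.~(\ref{Vbound})
holds with nothing left out.

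All the series converge uniformly for $|g|\le g_0$, so $\sigma_\alpha$ and
$\Psi_\alpha$ are analytic. Since $\Psi_\alpha=\alpha$ at $g=0$, Schwarz's lemma gives
$\|\Psi_\alpha-\alpha\|\le\eta|g|/g_0$. This proves (A).

The matrices ${\cal P}_{ab}$ and ${\cal P}_{ab}(\mu)$ differ from the identity by at
most $c\eta^2$, and are invertible. They continue to complex $g$ as ratios
$\langle\Psi_b(\bar g)|{\cal O}|\Psi_b(g)\rangle/\langle\Psi_b(\bar g)|\Psi_b(g)\rangle$.
These ratios are bounded and analytic in the disc. They are even in $g$, because
conjugation by $(-1)^r$ reverses its sign. By Cauchy's estimate, the coefficient of
$g^{2p}$ is $O([\ln(\Lambda/M)/t_0]^p)$.

\section{Hard probes of dressed partons}

From here on $g$ is real. We call an operator ${\cal O}(z)$ a \emph{probe of scale}
$Q$ if it has the following two properties.
\begin{enumerate}
\item[(a)] There is an index $j_*\le j_M$, with $\lambda_{j_*}$ comparable to $Q$, for
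which ${\cal O}_{j_*}$ is an even, unshifted kernel with
$\|{\cal O}_{j_*}\|_1=O(1)$. For energies $z$ in the domain of that scale, ${\cal O}(z)$
has operator norm $O(1)$.
\item[(b)] It is additive on separated partons. That is, there are color-independent
numbers ${\cal O}^{(\alpha)}=O(1)$ such that
\begin{equation}
\frac{\langle\Phi_{\beta'}|{\cal O}(z_\beta)|\Phi_\beta\rangle}{\|\Phi_\beta\|^2}
\to\delta_{\beta'\beta}\sum_i{\cal O}^{(\alpha_i)} .
\label{add}
\end{equation}
\end{enumerate}
The $N_a$ are probes of every scale, by Eq.~(\ref{Obound}). In this section we verify
(a) and (b) for the other observables. In each case the diagonal form of
Eq.~(\ref{add}) follows from color, flavor and $J_z$ conservation.

\subsection{Compton amplitude}

We first construct the resolvent. Suppose that $|z'|\le\rho^2\lambda_j^2/4$ and
${\rm Re}\,z'\le-\rho^4\lambda_j^2/64K$ for some $j\le j_M$. In the step that starts at
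$j$ we may then take $S_j=\chi_j/(H_0-z')$, which turns $G_j$ into the free resolvent.
Equation (\ref{prod}) still applies, and Eq.~(\ref{recG}) gives
\begin{equation}
\frac1{H-z'}=\Gamma_0+\sum_{i=0}^{j}\Omega_i(1+S_iV_i)^{-1}S_i\tilde\Omega_i ,
\label{res}
\end{equation}
with every factor evaluated at $z'$. By Eq.~(\ref{opbound}) its norm is at most
$C/\lambda_j^2$. Every real $z'\le-\rho^2\lambda_{j_M}^2/4$ is covered either by some
$j$ or by the bound $\|V\|\le C\eta^2\Lambda^2$. Hence $H\ge-O(M^2)$, and the moments
of Sec.~IIB are well defined when $C_*$ is large.

For $|\omega|\le\frac12$ consider the angular average of
\begin{equation}
{\cal O}(z)=\frac{Q^2}{K}J^\dagger\frac1{H-z'}J,\qquad
z'=z-(1-\omega)\frac{Q^2}{K}.
\label{Ocompton}
\end{equation}
Let $j$ be the last index with $\rho\lambda_j\ge4Q$. For $|z|\le Q^2/4K$,
Eq.~(\ref{res}) applies with this $j$, and ${\cal O}(z)$ has operator norm $O(1)$.

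We treat $q^\perp$, $z$ and $z'$ as variables of the kernels. By Eq.~(\ref{Obound}),
the effective currents $\tilde\Omega_i(z')J\Omega_i(z)$ and
$\tilde\Omega_i(z)J^\dagger\Omega_i(z')$ have norm at most $C$. The $i$th term of
Eq.~(\ref{res}) therefore contributes to ${\cal O}_i$ a kernel of norm at most
$CQ^2/\lambda_i^2$. The term $\Gamma_0$ contributes at most $CQ^2/\Lambda^2$ to
${\cal O}_0$. We carry each term to the scale $j$ with Eq.~(\ref{Obound}) and sum the
geometric series. This gives $\|{\cal O}_j\|_\gamma\le C$.

Now fix $q^\perp$, substitute for $z'$, and continue until
$2\sqrt K\lambda_{j_*}<Q$. This takes a bounded number of steps, and each multiplies
the norm by at most $C$. A block of ${\cal O}_{j_*}$ is shifted by $\pm q^\perp$ if it
contains exactly one of the two currents, and is unshifted otherwise. But
$(\sum_i|k_i|)^2\le KH_0$, so a shifted block vanishes on the range of $\Pi_{j_*}$.
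After the angular average the kernel is even. This proves (a).

For (b), write $J\Phi_\beta$ as a sum over the dressed parton that is struck. On the
$i$th term, as $\nu\to\infty$, the spectators remain in their eigenstates and $H-z'$
acts as
\begin{equation}
H^{(n_i)}-\frac{M^2}{n_i}+(1-\omega x_i)\frac{Q^2}{n_i},\qquad x_i=\frac{n_i}{K}.
\end{equation}
Here $H^{(n_i)}$ is the internal Hamiltonian of the struck system. Both this operator
and $H-z'$ have bounded inverses, so the same is true of the resolvents. Terms in
which different dressed partons are struck become orthogonal, since their momenta
differ by $q^\perp$. Equation (\ref{add}) follows, with
\begin{equation}
{\cal O}^{(b)}=x_b\,{\cal T}_b(\omega x_b).
\label{Tb}
\end{equation}

\subsection{Distributions at finite resolution}

The operator $N_w(\mu)$ is a polynomial in the functions $h(\mu(y_i-y_l))$, with
coefficients that depend on the labels. By Fourier transformation each monomial is a
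superposition of momentum shifts $q^\perp_{il}$, with $|q^\perp_{il}|\le\mu$ and with
smooth weights. Let $j_*$ be the last index with $\lambda_{j_*}\ge\mu$. By
Eq.~(\ref{Obound}), the effective shift operators have norm at most $C$ at that scale.

We now integrate over the $q^\perp_{il}$. Links that join different blocks merge them,
and the delta functions fix the shifts on a spanning forest of these links. The other
shifts are integrated over a bounded region. The result is an unshifted kernel with
$\|\cdot\|_1\le C$, and it is even because $h$ is even. This proves (a).

Links between different dressed partons disappear as $\nu\to\infty$. This gives (b),
with ${\cal O}^{(b)}={\cal P}_{wb}(\mu)$. The same reasoning applies to
$\mu^2dN_w/d\mu^2$, in which one factor $h$ is replaced by $\frac12y\cdot\nabla h$.

\section{Structure function of a hadron: Parton picture and scale evolution}

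In this section we prove (B) and (C). The main step is to show that every probe of
scale $Q$ satisfies
\begin{equation}
\langle\Psi|{\cal O}(E)|\Psi\rangle=\sum_b{\cal O}^{(b)}f_b
+O\big((M/Q)^{2-\epsilon}\big).
\label{master}
\end{equation}

\subsection{Parton picture}

\subsubsection{Subtraction of the dressed partons}

Define numbers $d_a=O(1)$ by $\sum_ad_a{\cal P}_{ab}={\cal O}^{(b)}$, and put
$A={\cal O}-\sum_ad_aN_a$. Then $A$ is a probe for which the right side of
Eq.~(\ref{add}) vanishes. Since $\sum_ad_aq_a=\sum_b{\cal O}^{(b)}f_b$, we must show
that $\langle\Psi|A|\Psi\rangle=O((M/Q)^{2-\epsilon})$.

We now use the unweighted norm, and write $u_j=\|T_0A_j\|_1$ and
$v_j=\|(1-T_0)A_j\|_1$. At $j=j_M$, Eqs.~(\ref{id1}), (\ref{weyl}) and (\ref{add})
give
\begin{equation}
\langle\chi_j\Phi_{\beta'}|A_j(z_\beta)|\chi_j\Phi_\beta\rangle\to0 .
\end{equation}
Replacing the two vectors by $\beta'$ and $\beta$ changes the left side by at most
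$C\eta(u_j+v_j)$. The resulting limit is the $\ell=0$ part of $A_j$ at zero momenta.
This differs from $T_0A_j$ by at most $C\eta v_j$, because $M/\lambda_j\le\eta$. The
states $\beta,\beta'$ test every entry of $T_0A_j$. Hence
$u_{j_M}\le C\eta(u_{j_M}+v_{j_M})$, and so
\begin{equation}
u_{j_M}\le v_{j_M}.
\label{end}
\end{equation}

\subsubsection{Power suppression}

The kernels $A_j$ are even for $j\ge j_*$, so Eq.~(\ref{taylor}) applies with $d=1$.
Using Eq.~(\ref{Delta}) with $C\eta\le\rho^2/c$, we find
\begin{equation}
u_{j+1}\ge u_j-\rho^2(u_j+v_j),\qquad v_{j+1}\le c\rho^2(u_j+v_j).
\end{equation}
If $u_j>v_j$ at some step, then $u_{j+1}\ge(1-2\rho^2)u_j>2c\rho^2u_j\ge v_{j+1}$.
The inequality would persist up to $j_M$ and contradict Eq.~(\ref{end}). Therefore
$u_j\le v_j$ at every step, and $v_{j+1}\le2c\rho^2v_j\le\rho^{2-\epsilon}v_j$ for our
small $\rho$. It follows that
\begin{equation}
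\|A_j\|_1=O\big((\lambda_j/Q)^{2-\epsilon}\big),\qquad j_*\le j\le j_M .
\label{decay}
\end{equation}

\subsubsection{Soft interactions}

Take $z=E$ and $\xi=(H-E)\Psi=-W\Psi$, so that $\|\xi\|\le BM^2$. By Eq.~(\ref{id1}),
\begin{equation}
\Psi_j\equiv\Omega_j\chi_j\Psi=\Psi-\Gamma_j\xi .
\end{equation}
Equations (\ref{recG}) and (\ref{opbound}) give
$\Psi_{j+1}=\Omega_j(\chi_j\Psi-\phi_j)$, where
\begin{equation}
\phi_j=(1+S_jV_j)^{-1}S_j\tilde\Omega_j\xi=\Pi_j\phi_j,\qquad
\|\phi_j\|=O(M^2/\lambda_j^2).
\end{equation}
Both $\Psi_j$ and $\Psi_{j+1}$ are thus obtained by applying $\Omega_j$ to vectors in
the range of $\Pi_j$. The expectation values of $A$ in them differ by
$O(\|A_j\|_1M^2/\lambda_j^2)$. At the two ends of the sequence we have
$\|\Psi-\Psi_{j_*}\|=O(M^2/Q^2)$ and
$\langle\Psi_{j_M}|A|\Psi_{j_M}\rangle=O(\|A_{j_M}\|_1)$. Summing with
Eq.~(\ref{decay}), we arrive at
\begin{equation}
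\langle\Psi|A|\Psi\rangle
=O\Big(\frac{M^2}{Q^2}+\Big(\frac MQ\Big)^{2-\epsilon}
\Big[1+\sum_{j\le j_M}\Big(\frac M{\lambda_j}\Big)^{\epsilon}\Big]\Big).
\end{equation}
The sum is geometric, and Eq.~(\ref{master}) is proved.

For ${\cal O}=N_w(\mu)$ this is Eq.~(\ref{factq}). The amplitude (\ref{compton})
contains $H+W$, whereas Eq.~(\ref{Ocompton}) contains $H$. By the resolvent identity
the difference is $O(M^2/Q^2)$. Equation (\ref{Tb}) then gives
\begin{equation}
{\cal T}(\omega)=\sum_bx_b{\cal T}_b(\omega x_b)f_b
+O\big((M/Q)^{2-\epsilon}\big),\qquad|\omega|\le\tfrac12 .
\end{equation}
Cauchy's estimate for the coefficient of $\omega^{s-2}$ yields Eq.~(\ref{factF}). This
completes the proof of (B).

\subsection{Scale evolution}

By reflection symmetry, the unpolarized quantities ${\cal P}_{ab}(\mu)$ do not depend
on the helicity of $b$. We may therefore sum $f_b$ over helicity, and let $a,b$ denote
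only $n$ and the species. Apply Eq.~(\ref{master}) to $N_a(\mu)$ and to its derivative,
and eliminate $f$. This gives Eq.~(\ref{evol}), with
\begin{equation}
{\cal K}(\mu)=\mu^2\frac{d{\cal P}(\mu)}{d\mu^2}\,{\cal P}(\mu)^{-1}.
\end{equation}
Clustering conserves longitudinal momentum, so $\sum_an_a{\cal P}_{ab}(\mu)=n_b$ and
$\sum_an_a{\cal K}_{ab}=0$. By Sec.~IVC, ${\cal K}$ is even, bounded and analytic for
$|g|\le g_0$.

To find its first term, let $\psi_{a'a''}(y)$ be the two-parton component of $\Psi_b$
at order $g$, as a function of the separation. A linked pair has the momentum and
flavor of its parent. Hence
\begin{equation}
{\cal P}_{ab}(\mu)=\delta_{ab}+\sum_{\{a',a''\}}\int d^2y\,|\psi_{a'a''}(y)|^2
\,[1-h(\mu y)]\,(\delta_{aa'}+\delta_{aa''}-\delta_{ab})+\ldots,
\end{equation}
where the omitted terms are of order $g^4$. The two-parton wave functions are those
calculated in Sec.~IV of Ref.~\cite{HKZ}. For relative momenta $M\ll\kappa\ll\Lambda$
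they are proportional to $\kappa^i/\kappa^2$. Their probability density is
$(\alpha_s/2\pi)P(x)\,dx\,d^2\kappa/\pi\kappa^2$, with $dx=1/n_b$ here and with
\begin{gather}
P_{qq}=C_F\frac{1+x^2}{1-x},\qquad P_{Gq}=C_F\frac{1+(1-x)^2}{x},\qquad
P_{qG}=\frac{x^2+(1-x)^2}2,\nonumber\\
P_{GG}=2N_c\Big[\frac x{1-x}+\frac{1-x}x+x(1-x)\Big].
\end{gather}
The unitary Fourier transform of $\kappa^i/\kappa^2$ is $iy^i/y^2$. So the density in
position space has the same form for $1/\Lambda\ll|y|\ll1/M$. At all separations it is
bounded by $cg^2/y^2$. We use dominated convergence and
\begin{equation}
\int\frac{d^2y}{\pi y^2}\,\mu^2\frac{d}{d\mu^2}[1-h(\mu y)]=1 .
\end{equation}
As $M/\mu$ and $\mu/\Lambda$ tend to zero, the term of order $g^2$ in ${\cal K}_{ab}$
becomes
\begin{equation}
\frac{\alpha_s}{2\pi}\Big[\frac{\theta(n_a<n_b)}{n_b}P_{ab}\Big(\frac{n_a}{n_b}\Big)
-\delta_{ab}\sum_{a':\,n_{a'}<n_b}\frac{n_{a'}}{n_b^2}
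P_{a'b}\Big(\frac{n_{a'}}{n_b}\Big)\Big].
\label{AP}
\end{equation}
This is the Altarelli-Parisi kernel \cite{AP} on the grid $x=n/K$, including its
virtual term. The proof of (C) is complete.

\subsection{Summary}

At each scale a hard observable consists of a part of degree zero, which counts
partons, and a remainder. Additivity on separated partons fixes the first part for all
spectator configurations at once. This replaces the cancellation of spectator
transitions that HKZ verified at order $\alpha_s$. Once the dressed parton values are
subtracted, what is left shrinks by $\rho^{2-\epsilon}$ at every step. This replaces
their estimate of the interference terms from the tail of the meson wave function.
The same coefficients serve for every $W$, and in this sense they contain only
short-distance physics.

\section{Conclusion}

For the light-front QCD Hamiltonian at fixed longitudinal resolution, we have shown
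that a hadron may be replaced by an incoherent sum of dressed partons with a power
suppressed error. The statement holds for exact eigenvectors, with all Fock states
included, uniformly over cutoffs as large as $Me^{t_0/g^2}$. It applies to all moments
of $F_2$ and to unpolarized and polarized distributions at finite resolution. The
perturbation series of the dressed partons converge in this range, and the evolution
equation holds up to the same power corrections.

Several problems remain. Our constants are not uniform in $K$, and we have not
estimated $t_0$. The regulators break gauge invariance and full rotational invariance.
Removing them requires control of the small-$x$ divergences and a proof that the
marginal couplings follow the asymptotically free trajectory. The transverse structure
function $g_T$ is also not covered. It is described by kernels of degree one, which
include transitions between one and two partons, and it needs a larger set of test
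states.

\begin{thebibliography}{99}
\bibitem{HKZ} A. Harindranath, R. Kundu and W.-M. Zhang, \emph{Deep inelastic structure
functions in light-front QCD: Radiative corrections}, hep-ph/9806221.
\bibitem{HKZ1} A. Harindranath, R. Kundu and W.-M. Zhang, \emph{Nonperturbative
description of deep inelastic structure functions in light-front QCD}, hep-ph/9806220.
\bibitem{CSS} J. C. Collins, D. E. Soper and G. Sterman, \emph{Factorization of hard
processes in QCD}, hep-ph/0409313.
\bibitem{SY} G. Sterman and Z. Yu, \emph{Collinear factorization and evolution},
arXiv:2610.38666.
\bibitem{FH} M. B. Fr\"ob and J. Holland, \emph{All-order existence of and recursion
relations for the operator product expansion in Yang-Mills theory}, arXiv:1603.08012.
\bibitem{LPS} T. Lappi, R. Paatelainen and M. Sepp\"al\"a, \emph{Two-loop DGLAP
splitting functions from light cone perturbation theory}, arXiv:2601.10374.
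\bibitem{GMSY} T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang, \emph{The
four-loop non-singlet splitting functions in QCD}, arXiv:2604.09534.
\bibitem{PB} H.-C. Pauli and S. J. Brodsky, Phys. Rev. D {\bf 32}, 1993 (1985).
\bibitem{W70} K. G. Wilson, Phys. Rev. D {\bf 2}, 1438 (1970).
\bibitem{GW} S. D. G{\l}azek and K. G. Wilson, Phys. Rev. D {\bf 47}, 4657 (1993).
\bibitem{Perry} R. J. Perry, \emph{A renormalization group approach to Hamiltonian
light-front field theory}, hep-th/9402015.
\bibitem{Pol} J. Polchinski, Nucl. Phys. {\bf B231}, 269 (1984).
\bibitem{BFS} V. Bach, J. Fr\"ohlich and I. M. Sigal, Adv. Math. {\bf 137}, 205 (1998);
V. Bach, T. Chen, J. Fr\"ohlich and I. M. Sigal, J. Funct. Anal. {\bf 203}, 44 (2003).
\bibitem{WH} S. Weinberg, Phys. Rev. {\bf 133}, B232 (1964); W. Hunziker, Helv. Phys.
Acta {\bf 39}, 451 (1966).
\bibitem{ZH} W.-M. Zhang and A. Harindranath, Phys. Rev. D {\bf 48}, 4881 (1993).
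\bibitem{W94} K. G. Wilson {\it et al.}, Phys. Rev. D {\bf 49}, 6720 (1994).
\bibitem{KS} J. Kogut and L. Susskind, Phys. Rev. D {\bf 9}, 697 (1974).
\bibitem{AP} G. Altarelli and G. Parisi, Nucl. Phys. {\bf B126}, 298 (1977).
\end{thebibliography}

\end{document}
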